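# Cutoff and Far Tail of Near-Critical Branching Processes in the Plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Genotype abundances in neutral populations are often predicted with a Galton–Watson process, which gives a power law $n^{-3/2}$ with an exponential cutoff $e^{-\kappa n}$. We determine the cutoff for a neutral population on the square lattice with mutation probability $\nu$. We prove that $\kappa=\frac g2\nu^2[\ln\frac1\nu+\frac12\ln\ln\frac1\nu+O(1)]$, with an explicit constant $g$, and we find the limiting abundance curve. We also prove that, for every $\nu$, the distribution is not $O(n^{-3/2}e^{-\kappa n})$. Adjusting the offspring distribution therefore cannot repair the branching prediction in the far tail. Both results hold for avalanches in a dissipative directed sandpile.

## I. Introduction

Observed power laws end somewhere, and the way they end carries information about the system that produced them. Adami and Chu [1] used this to predict the abundances of genotypes and taxa. They treated a lineage as a Galton–Watson process with mean $m=1-\nu$, and compared the resulting curves with simulations of a neutral population on a two-dimensional grid. For bounded offspring numbers with variance $\sigma^2$, such a process gives $P(n)\sim Cn^{-3/2}e^{-\kappa n}$, with $\kappa\sim\nu^2/2\sigma^2$ as $\nu\to0$.

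On a grid, however, relatives compete for the same sites. Without mutation the effect is well studied. Clusters of the planar voter model converge to super-Brownian motion after a logarithmic rescaling [2], and Durrett and Moseley [3] found a factor $\ln^{1/2}$ in the Laplace transform of their total size. Renormalization group calculations give the same factor for aggregation with a source [4]. With mutation, abundances at a fixed time were studied in [5]. These results describe the power law and its scaling limit, but not the exponentially rare families that determine $\kappa$.

Very large subcritical clusters are expected to resemble lattice animals [6], which have non-classical exponents in low dimensions. Exact results exist for special directed models that map to lattice gases [7,8]. We know of no such mapping for a neutral population, and of no earlier proof of the results below.

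In Section II, we express the generating function of the abundance as a sum over self-avoiding trees. In Section III, we find the cutoff to second order, show that the Galton–Watson prefactor fails, and apply both results to sandpiles. Section IV discusses their meaning and limits. The Appendix proves the main estimate.

## II. The Branching Process

Let $p$ be a symmetric probability distribution on $\mathbb Z^2$ whose support is finite, contains $0$ and generates $\mathbb Z^2$. With $\Sigma$ its covariance matrix, put
$$g=\frac1{4\pi\sqrt{\det\Sigma}}.$$
The uniform distribution on the 9-site neighborhood has $g=3/(8\pi)$.

Every site holds one organism in every generation. Independently of all others, the organism at $y$ takes as its parent the organism at $x$ in the previous generation with probability $p(y-x)$. It is a true copy with probability $m\in(0,1)$, and founds a new genotype with probability $\nu=1-m$. This is the voter model with mutation. It is a synchronous version of the neutral model of [1], without sterile organisms and with random replacement instead of replacement of the oldest.

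Let $S$ be the number of organisms that ever carry the genotype founded at the origin, and let $P(n)=\Pr(S=n)$. Each organism has $m$ true daughters on average, so $ES=1/\nu$.

Take a history of total size $n$. Instead of letting it die out, let the first site of its last generation be the only site occupied in the next. This multiplies its probability by at least $mp(0)$, and we can continue with any history of size $n'$. Hence $P(n+n')\ge mp(0)P(n)P(n')$, and the limit
$$\kappa=-\lim_{n\to\infty}n^{-1}\ln P(n)$$
exists. The series $v(z)=Ez^S-1$ has radius of convergence $z_c=e^\kappa$.

### Trees

A *tree* is a finite rooted genealogy whose vertices occupy distinct space-time points, each child being one generation later than its parent. For $z=1+\epsilon>1$, define
$$w(T)=\epsilon^{\#\text{leaves}}\,z^{\#\text{other vertices}}\prod_{\text{edges }e}mp(e).$$
A single vertex counts as a leaf.

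Write $z^S-1$ as the sum of $\epsilon^{|M|}$ over nonempty subsets $M$ of the family, and group the subsets by the tree $T$ that they span with the founder. The set $M$ must contain the leaves of $T$ and may contain any of its other vertices. The family contains $T$ with probability $\prod_e mp(e)$. Therefore
$$v(z)=\sum_Tw(T).\tag{1}$$

The weight $v_H$ of trees of height at most $H$ satisfies $v_H\le ze^{mv_{H-1}}-1$. This stays bounded for $z$ near $1$, so $\kappa>0$. When $v$ is finite, trees whose root has at most one child give $v\ge\epsilon+zmv$, so
$$m\le zm<1,\qquad \epsilon\le\nu v.$$

A *$\mu$-tree* is a random tree with law $\mu=w/v$. Call a tree *bare for $j$ steps* if it has a single vertex in each of generations $0,\dots,j$. A $\mu$-tree has this property with probability $(zm)^j\ge1-\nu j$. Given that it does, it consists of a $p$-walk of $j$ steps followed by an independent $\mu$-tree.

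Let $Q$ be the probability that two independent $\mu$-trees with a common root meet only there. Up to $O(\nu)$, this equals the probability that two trees with independent $p$-distributed roots are disjoint. Sorting (1) by the number of children of the root gives, for $v\le1$,
$$\epsilon=\nu v-\tfrac12Qv^2+O\big(v^2(v+\nu)\big).\tag{2}$$

### Trunks

A *trunk* of length $t$ is a tree with a distinguished leaf, its *tip*, in generation $t$. The tip is given weight $1$ instead of $\epsilon$. The path from the root to the tip is the *spine*, and the subtrees hanging from it are *ribs*. Ribs may extend beyond generation $t$.

Let $G_t(x)$ be the total weight of trunks with tip at $(t,x)$; we write $G(y)$ when $y=(t,x)$. Put
$$Z_t=\sum_xG_t(x),\qquad \chi=\sum_{t\ge0}Z_t,\qquad B=\sum_{t\ge0}\|G_t\|_2^2.$$
The ribs at one spine vertex contribute a factor between $1$ and $e^v$. Differentiating only the leaf weights in (1) gives $\chi\le v'(z)$.

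Cutting a tree at a vertex $y$ produces a trunk with tip $y$ and a tree rooted at $y$. The weights multiply, and the pieces meet only at $y$. Dropping this constraint gives upper bounds. In particular,
$$G_{s+t}\le G_s*G_t,\qquad Z_{s+t}\le Z_sZ_t.$$

Now take independent $\mu$-trees rooted at $u$ and $u'$, and cut both at a latest common vertex. The two later pieces meet only at their root, so
$$\Pr(\text{they meet in a generation}\ge t)\le Q\sum_{y\text{ in generations}\ge t}G(y-u)G(y-u').\tag{3}$$
For $u=u'$ this gives
$$QB\ge1.\tag{4}$$

**Lemma 1.** *If $v(z_c)<\infty$, then $Z_t(z_c)\ge1$ for every $t$.*

*Proof.* We use a tree-graph bound in the style of [9]. Work at $z_c$. If some $Z_t<1$, then $\chi<\infty$. Let $u_H$ be the sum of $w(T)[(1+h)^{|T|}-1]$ over trees of height at most $H$, with $u_{-1}=0$. This counts trees with a nonempty set of marked vertices, each mark having weight $h$.

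Cut at the last common ancestor of the marks. Either it is marked, or two of its children lead to marks. Thus
$$u_H\le\chi z e^{v+u_{H-1}}(h+u_{H-1}^2).$$
For small $h$, induction gives $u_H\le\sqrt h$ for all $H$. Multiplying $\epsilon$ by $1+h$ multiplies $w(T)$ by at most $(1+h)^{|T|}$. So $v$ is finite beyond $z_c$, a contradiction. ∎

## III. Applications

### A. Neutral Model: The Cutoff

Write $\Lambda=\ln(1/\nu)$.

**Theorem 1.** *As $\nu\to0$,*
$$\kappa=\frac g2\,\nu^2\Big[\Lambda+\frac12\ln\Lambda+O(1)\Big].\tag{5}$$
*Moreover, for every $x>0$,*
$$\sum_{n\le x/\kappa}\nu nP(n)\longrightarrow\int_0^x\frac{e^{-y}}{\sqrt{\pi y}}\,dy.\tag{6}$$

Equation (6) is the summed form of the curve $P(n)\approx(g\Lambda/2\pi)^{1/2}n^{-3/2}e^{-\kappa n}$. It has no adjustable parameter.

**Random walks.** Let $p_t$ be the $t$-step distribution. The local limit theorem [10] gives $\|p_t\|_\infty\le C/t$ and $\rho_t:=\|p_t\|_2^2=g/t+O(t^{-2})$.

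Let $\gamma_t$ be the probability that two independent walks from the same site do not meet at times $1,\dots,t$. Decomposing at the last meeting, as in [11], gives $\sum_{s=0}^t\rho_s\gamma_{t-s}=1$. Since $\gamma$ decreases, $\gamma_t\sum_{s\le t}\rho_s\le1$. The same identity at time $2t$ then gives $\gamma_t\sum_{s\le t}\rho_s\ge1-C/\ln t$. Consequently
$$\gamma_t=\frac1{g\ln t}+O\Big(\frac1{\ln^2t}\Big),\qquad \Gamma_t:=\sum_{j=1}^t\gamma_j=\frac t{g\ln t}+O\Big(\frac t{\ln^2t}\Big).\tag{7}$$

**Short trunks.** Put
$$\ell=\lfloor\nu^{-1}\Lambda^{-10}\rfloor,\qquad a=\nu\ell,\qquad \eta=\Lambda^{-9}.$$
Two $\mu$-trees are both bare for $\ell$ steps except with probability at most $2a$. Hence
$$Q\le\gamma_\ell+2a=\frac{1+o(1)}{g\Lambda}.\tag{8}$$

If $v\le2g\nu\Lambda$ and $t\le2\ell$, then
$$G_t(x)=(1+O(\eta))\,p_t(x),\qquad Z_t=1-\nu t+v\Gamma_t+O(\eta^2).\tag{9}$$
The first estimate holds because $vt=O(\eta)$. For the second, sort the trunks by their number of ribs. Those with none have weight $(zm)^t=1-\nu t+O(\eta^2)$, and those with two or more have weight $O(\eta^2)$. A single rib attached $j$ generations before the tip is bare up to generation $t$ except with probability $O(a)$. It therefore contributes $v[\gamma_j+O(a)]$. Summing over $j$ proves (9).

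**The working point.** Fix $K\ge1$, take $\nu$ small depending on $K$, and put
$$\delta=K\nu\Lambda^{-1/2},\qquad b=\delta\ell.$$
Note that $\eta^2=o(b)$. There is a point $z_K=1+\epsilon_K<z_c$ at which
$$v=(\nu-\delta)\ell/\Gamma_\ell=g\nu\Lambda\,\big(1+O(\Lambda^{-1/2})\big).\tag{10}$$
Otherwise $v(z_c)$ would be at most this value, and (9) would give $Z_\ell(z_c)<1$, contrary to Lemma 1. At $z_K$, (9) gives
$$Z:=Z_\ell=1-b+O(\eta^2).$$

The following estimate is proved in the Appendix.

**Proposition 2.** *At $z=z_K$, both $B$ and $1/Q$ equal $g\ln(1/\delta)+O(1)$, with a bound that may depend on $K$. If $K$ exceeds a constant depending only on $p$, then also*
$$Z_{N\ell}\ge Z^Ne^{-bN/4}\quad\text{for all }N.\tag{11}$$

**Proof of (5).** Completing the square in (2) gives
$$\epsilon_K=\frac{\nu^2}{2Q}-\frac Q2\Big(v-\frac\nu Q\Big)^2+o(\nu^2).$$
By (10) and Proposition 2, $v-\nu/Q=O(\nu\Lambda^{1/2})$, so the middle term is $O(\nu^2)$. Since $\ln(1/\delta)=\Lambda+\frac12\ln\Lambda-\ln K$, we obtain
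$$\epsilon_K=\frac g2\nu^2\Big[\Lambda+\frac12\ln\Lambda+O(1)\Big].\tag{12}$$
As $z_K<z_c$, this is the required lower bound on $\kappa$.

For the upper bound, fix $K$ large enough for (11), and let $\epsilon_*=\epsilon_K^3/\epsilon_{2K}^2$. Applying (12) to $K$ and $2K$ gives $\epsilon_*=\epsilon_K+O(\nu^2)$. Each $Z_t$ is a power series in $\epsilon$ with nonnegative coefficients. Hölder's inequality, (11) and submultiplicativity give
$$Z_{N\ell}(1+\epsilon_*)\ge\frac{Z_{N\ell}(z_K)^3}{Z_{N\ell}(z_{2K})^2}\ge\exp\Big[\Big(-\frac{15}4+4-o(1)\Big)bN\Big],$$
where $o(1)$ refers to $\nu\to0$ and is uniform in $N$. Thus $\chi(1+\epsilon_*)=\infty$. Since $\chi\le v'$, we have $z_c\le1+\epsilon_*$, which proves (5).

**Proof of (6).** Fix $x\in(0,1)$ and set $z=e^{x\kappa}$. Then $z<z_K$ for small $\nu$. Since $B$ increases with $z$, Eqs. (4) and (8) and Proposition 2 give $Q\sim1/(g\Lambda)$.

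Put $u=v/(g\nu\Lambda)$, so that $u\le1+o(1)$. Equation (2) becomes $x=2u-u^2+o(1)$, and hence $u\to1-\sqrt{1-x}$. As $u$ is convex in $x$, its derivative converges too:
$$\sum_n\nu nP(n)e^{x\kappa n}\longrightarrow(1-x)^{-1/2},\qquad 0<x<1.$$
The laws of $\kappa n$ under the probabilities $\nu nP(n)$ are therefore tight. Every limit has this moment generating function on $(0,1)$, which identifies it as the Gamma law in (6). ∎

### B. Neutral Model: The Far Tail

Equation (6) concerns $n$ of order $1/\kappa$. For fixed $\nu$ and $n\to\infty$, the branching form does not persist.

**Theorem 3.** *For every $\nu\in(0,1)$,*
$$\limsup_{n\to\infty}n^{3/2}e^{\kappa n}P(n)=\infty.$$

For comparison, consider any Galton–Watson process that can produce no daughters and can produce at least two. Let $\Phi$ be its offspring generating function. Its total size has exponential rate $\kappa'=-\ln\min_s\Phi(s)/s$, and its point probabilities are $n^{-1}\Pr(X_1+\dots+X_n=n-1)$, where the $X_i$ are independent offspring numbers [12]. Tilting to the minimizing $s$ bounds these by $Cn^{-3/2}e^{-\kappa'n}$. So no such process reproduces $P(n)$, even to within constant factors.

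*Proof.* Suppose that $P(n)\le Cn^{-3/2}e^{-\kappa n}$. Constants may now depend on $\nu$. We have $v(z_c)<\infty$ and
$$v'(z_c-h)\le Ch^{-1/2},\qquad v(z_c)-v(z_c-h)\le Ch^{1/2}.\tag{13}$$
Weights are evaluated at $z_c$ unless stated otherwise.

*Step 1: $1\le Z_t\le C$.* The lower bound is Lemma 1. Differentiate the weight of a trunk and remove the rib that was differentiated. This gives $Z_t'(z)\le t(1+v'(z))Z_t(z)$. By (13), $Z_t(z_c)\le e^{Ct\sqrt h}Z_t(z_c-h)$. Taking $h=N^{-2}$ gives
$$\sum_{t\le N}Z_t\le C\chi(z_c-h)\le CN.$$
So some $s\le N$ has $Z_s+Z_{N-s}\le C$, and then $Z_N\le Z_sZ_{N-s}\le C$.

*Step 2: the weight $H(t)$ of trees that reach generation $t$ is at most $C/t$.* We adapt an argument of Kozma and Nachmias [13]. For $z<z_c$ we have $w_z(T)\le(z/z_c)^{|T|}w_{z_c}(T)$. Taking $z=z_ce^{-1/n}$ in (13) shows that trees with at least $n$ vertices have weight at most $Cn^{-1/2}$.

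Suppose a tree reaches generation $3t$ with fewer than $\lambda t^2$ vertices. Take the first generation in $[t,2t)$ with fewer than $\lambda t$ vertices. Cut at a vertex in it that has a descendant in generation $3t$. Both pieces have height at least $t$, and the earlier piece determines the cut vertex up to $\lambda t$ choices. Thus
$$H(3t)\le C\lambda^{-1/2}t^{-1}+\lambda tH(t)^2/\epsilon.$$
Choosing $\lambda=[tH(t)]^{-4/3}$ gives $3tH(3t)\le C[tH(t)]^{2/3}$. So $tH(t)$ is bounded along powers of $3$, and hence for all $t$.

*Step 3: many trunks are straight.* Call a trunk of length $t$ *$\alpha$-straight* if its spine satisfies $|\omega_s-s\omega_t/t|\le\alpha t$ for all $s$. We claim that for each $\alpha>0$ there are arbitrarily large $t$ for which these trunks have total weight $W\ge c$, with $c>0$ independent of $\alpha$.

Let $D$ be the longest step of $p$. Fix an integer $M\ge\max(2,4D/\alpha)$, and let $N=M^J$ with $J$ even. Sample a trunk of length $N$ in proportion to its weight, and choose one of its $N$ steps uniformly. Let $V_j$ be the mean velocity of the spine on the $M$-adic interval of length $M^{J-j}$ that contains this step.

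The sequence $(V_j)$ is a martingale bounded by $D$. Hence some $j<J/2$ has $E|V_{j+1}-V_j|^2\le2D^2/J$. Except with probability $8MD^2/(\alpha^2J)$, all $M$ subintervals of the selected interval then have velocity within $\alpha/2$ of $V_j$. In that case the spine is $\alpha$-straight on the interval.

For large $J$, some fixed interval $[u,u+t]$, with $t\ge M^{J/2}$, is therefore $\alpha$-straight with probability at least $1/2$. Cutting at its ends gives $1/2\le Z_uWZ_{N-u-t}/Z_N\le CW$, as claimed.

*Step 4: counting pairs.* Take such a $t$, with $\alpha t\ge1$, and an integer $s\in[t/3,2t/3]$. For a trunk $U$ of length $t-s$, let $\phi_U(x)$ be the weight of trunks $A$ of length $s$ and displacement $x$ such that attaching $U$ at the tip of $A$ gives an $\alpha$-straight trunk. Then
$$W=\sum_Uw(U)\sum_x\phi_U(x).$$
Straightness places $x$ within $3\alpha t$ of $s/(t-s)$ times the displacement of $U$. So $\phi_U$ is supported on at most $C\alpha^2t^2$ sites. Cauchy–Schwarz and Step 1 give
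$$I_s:=\sum_Uw(U)\sum_x\phi_U(x)^2\ge\frac{W^2}{C\alpha^2t^2Z_{t-s}}\ge\frac c{\alpha^2t^2}.$$

The sum $I_s$ counts triples $(A,A',U)$ in which $A$ and $A'$ have the same root and tip, and each meets $U$ only at that tip. Map such a triple to the trunk $A\cup U$ and the tree $A'$. This pair determines $s$, which is the last generation in which the spine of $A\cup U$ lies in $A'$. It therefore determines the triple. This is a version of Lawler's last-intersection argument [14]. By Steps 1 and 2,
$$\frac c{\alpha^2t}\le\sum_sI_s\le\frac{Z_tH(t/3)}\epsilon\le\frac Ct.$$
The constants do not depend on $\alpha$, so this is impossible for small $\alpha$. ∎

### C. Sandpile Models

Consider the directed sandpile of Dhar and Ramaswamy [15], with layers $\mathbb Z^2$ and bulk dissipation. A site topples when it holds more than $9k$ grains. It sends $k$ grains to each of its nine neighbors in the next layer, and one further grain is lost.

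In the stationary state, heights are independent and uniform on $\{0,\dots,9k\}$. A site with $j$ toppled neighbors in the previous layer topples with probability $jk/(9k+1)$, independently of the other sites in its layer. This is exactly the transition rule of a genotype in Section II, with $\nu=1/(9k+1)$.

The size of a nonempty avalanche therefore has law $P(n)$. Its cutoff is (5), with $g/2=3/(16\pi)$, and Theorem 3 holds for every $k$.

## IV. Discussion

The branching description of [1] gives the right shape on the scale of the cutoff, provided the offspring variance is replaced by $1/(g\Lambda)$. This replacement is what the critical theory [2,3] suggests. With a fixed variance, the predicted cutoff rate is too small by a factor of order $\ln(1/\nu)$. The neutral simulations in [1] used $\nu=1/2$ and $1/3$, where such a factor would not stand out.

The second term of (5) comes from a new time scale. In the Appendix, side branches of a long lineage collide at a rate bounded by $C\nu^2/(\Lambda\delta)$, while the weight of the lineage decays at rate $\delta$. These balance at $1/\delta\approx\nu^{-1}\Lambda^{1/2}$, which is much longer than the time $1/\nu$ between mutations. The effective variance that governs the far tail is set at this longer time.

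We have not determined the $O(1)$ term in (5), and (6) is not a pointwise limit. Theorem 3 excludes the prefactor $n^{-3/2}$ without identifying its replacement. Universality with directed animals [7] suggests $n^{-5/6}$. Our proofs also do not cover finite grids, sterile organisms, or replacement of the oldest neighbor.

## Appendix: Block Methods

We prove Proposition 2. Throughout, $z=z_K$ and $\nu$ is small depending on $K$. Constants $C$ and $c$ depend only on $p$.

### 1. Long trunks

Let $\beta=G_\ell/Z$. This is a symmetric probability distribution, and $\beta=(1+O(\eta))p_\ell$ by (9). For $t\ge\ell$, write $t=k\ell+r$ with $\ell\le r<2\ell$, and put $\beta_t=\beta^{*k}*p_r$. We claim that
$$\|\beta_t\|_\infty\le C/t,\qquad \|\beta_t\|_2^2=\rho_t+O(\eta/t).\tag{A1}$$

For $\theta\in[-\pi,\pi]^2$, set $\psi=\min(\ell|\theta|^2,1)$. We have $|\hat p|\le e^{-c|\theta|^2}$. By symmetry, $1-\hat\beta=(1+O(\eta))(1-\hat p^{\,\ell})$. Hence $|\hat\beta-\hat p^{\,\ell}|\le C\eta\psi$, which gives
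$$|\hat\beta|\le e^{-c\psi},\qquad |\hat\beta^{2k}-\hat p^{\,2k\ell}|\le C\eta e^{-ck\psi}.$$
Since $\int e^{-ck\psi-c\ell|\theta|^2}d\theta\le C/t$, Fourier inversion and Parseval's identity prove (A1).

Submultiplicativity gives $G_t\le(1+O(\eta))Z^k\beta_t$, and $Z\le e^{-b/2}$. Using (9) for $t<\ell$, we obtain, for all $t\ge1$,
$$Z_t\le Ce^{-\delta t/2},\qquad \|G_t\|_\infty\le Ce^{-\delta t/2}/t.$$
Summing $\|G_t\|_2^2$ in the same way and using (4) gives
$$1/Q\le B\le g\ln(1/\delta)+C.\tag{A2}$$

### 2. Hitting estimates

For $j\ge1$, put
$$s_j=e^{-bj/2}/j,\qquad h_j=\sum_{t\ge j\ell}e^{-\delta t/2}/t.$$
Then
$$\sum_je^{bj/4}s_j\le C\ln\Lambda,\qquad \sum_je^{bj/4}h_j\le C/b.\tag{A3}$$

Consider the part of a $\mu$-tree that lies at least $j\ell$ generations after its root. Uniformly in all starting positions, it meets

- **(H1)** an independent $\mu$-tree with probability at most $Ch_j/\Lambda$;
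- **(H2)** a fixed path of at most $2\ell$ steps with probability at most $Cs_j$;
- **(H3)** an independent $\ell$-step walk starting in those generations with probability at most $Cs_j/\Lambda$.

Estimate (H1) follows from (3) and (8). Estimate (H2) holds because a $\mu$-tree contains $y$ with probability at most $G(y)$. For (H3), cut at the last meeting, say at step $i$ of the walk. The later piece avoids the rest of the walk with probability at most $\gamma_{\ell-i}+a$. These factors sum to at most $C\ell/\Lambda$, and each is multiplied by a value of $G$ that is at most $Cs_j/\ell$.

### 3. Chains of blocks

A *block* is a random trunk of length $\ell$, with probability $w/Z$. Its spine has law at most twice that of a $p$-walk.

Call a block *simple* if it has no rib, or has one rib that is bare up to generation $\ell$. In the second case the rib consists of a *side path* followed by a *crown* rooted in generation $\ell$. Given the spine and side path, the crown is an independent $\mu$-tree. By the proof of (9), a block fails to be simple with probability $f_0=O(\eta^2)$. It has a crown with probability at most $v\Gamma_\ell/Z\le2a$.

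Form a chain of independent blocks, each rooted at the tip of the previous one. Two blocks *collide* if they share a vertex other than a junction between them. A chain of $N$ blocks without collisions is a trunk of length $N\ell$, and each such trunk arises once.

For $j\ge1$, let $f_j$ be the probability that blocks $0$ and $j$ are both simple and collide. By (7) and (9),
$$f_1\le1-Z_{2\ell}/Z^2=v(2\Gamma_\ell-\Gamma_{2\ell})+O(\eta^2)\le Ca/\Lambda.$$
For $j\ge2$, the crown of block $0$ must meet the spine, side path or crown of block $j$. Estimates (H1)–(H3) give
$$f_j\le Ca\big(s_{j-1}/\Lambda+as_{j-1}+ah_{j-1}/\Lambda\big).$$
Since $a^2/(b\Lambda)=b/K^2$, (A3) yields
$$\sum_{j\ge0}e^{bj/4}f_j\le Cb/K^2+o(b).\tag{A4}$$

Choose $K$ so that this is at most $b/5$. Let $Y_N$ be the probability that the first $N$ blocks are simple and free of collisions. A collision between blocks $N-j$ and $N$ is independent of the first $N-j$ blocks. Therefore
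$$Y_{N+1}\ge Y_N-\sum_{j=0}^Nf_jY_{N-j}.$$
As in the proof of the Lovász local lemma [16], we argue by induction. If $Y_{N-j}\le e^{bj/4}Y_N$ for all $j\le N$, then $Y_{N+1}\ge(1-b/5)Y_N\ge e^{-b/4}Y_N$. Since $Z_{N\ell}\ge Z^NY_N$, this proves (11).

### 4. The last meeting

It remains to bound $1/Q$ from below, for any fixed $K\ge1$. Let $L$ be the last generation in which two independent $\mu$-trees with a common root meet.

For $t<\ell$, require both trees to be bare for $t$ steps. This gives
$$\Pr(L=t)\ge(1-2a)\rho_tQ.\tag{A5}$$

For $\ell\le t\le1/\delta$, write $t=k\ell+r$ as before. Let $A$ be a chain of $k$ blocks followed by an $r$-step walk, and let $A'$ be an independent copy with the same root. Let $(\tau,\tau')$ be an independent pair of $\mu$-trees, conditioned to meet only at their common root.

Let $E$ be the event that $A$ and $A'$ have the same tip. On $E$, we root $\tau$ and $\tau'$ at that tip. By (A1),
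$$\Pr(E)=\rho_t+O(\eta/t),\qquad \Pr(E\mid A)\le C/t.$$
We remove three exceptional events from $E$.

(i) *The chain $A$ has a block that is not simple, a collision, or a crown that meets its final walk.* The last block has a crown with probability at most $2a$, and (H2) applies to the earlier crowns. With (A3) and (A4), the total probability is at most $C(kb+a\ln\Lambda)$. Intersecting with $E$ gives a further factor $C/t$. We remove the same event for $A'$.

(ii) *A crown of $A$ meets $\tau\cup\tau'$.* The crown of block $i$ is rooted at least $(k-i)\ell$ generations before the tip. The trees $\tau,\tau'$ are both bare for $\ell$ steps except with probability $2a/Q$.

On the bare event, their law is at most $\gamma_\ell/Q$ times that of two non-meeting walks followed by independent $\mu$-trees. By (A2), $\gamma_\ell/Q\le C$ and $1/Q\le C\Lambda$. Using (H1) and (H2), the probability is at most
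$$Ca\Lambda+Ca\sum_j(s_j+h_j/\Lambda)\le C\Lambda^{-1/2}.$$
Intersecting with $E$ again gives a factor $C/t$. We remove the same event for $A'$.

(iii) *A crown of $A$ meets a crown of $A'$ in a generation at least $t$.* Fix blocks $i$ and $i'$. The probability that both have crowns and $E$ occurs is at most $Ca^2/t$. To see this, condition on $A$ and block $i'$, and apply (A1) to the rest of $A'$.

Given everything except these two crowns, (H1) applies with $j=k-\min(i,i')$. At most $2k$ pairs have each value of $j$. The total is at most
$$\frac{Ca^2k}{t\Lambda}\sum_jh_j\le\frac{Ckb}t.$$

On the remainder of $E$, both $A\cup\tau$ and $A'\cup\tau'$ are trees. The common tip is their only common vertex in generations at least $t$. So $L=t$, and the two trees determine all the pieces. Restoring the normalizations and using $kb\le\delta t$, we find
$$\Pr(L=t)\ge QZ^{2k}(zm)^{2r}\Pr(E\setminus\text{exceptions})\ge Q\Big[\rho_t-C\delta-\frac{C\Lambda^{-1/2}}t\Big].$$

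Sum this over $\ell\le t\le1/\delta$, a range of logarithmic length $O(\ln\Lambda)$, and add (A5) for $t<\ell$. The result is
$$1\ge Q\,[\,g\ln(1/\delta)-C\,].$$
Together with (A2), this completes the proof of Proposition 2. ∎
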